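\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calO}{\mathcal O}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\tA}{\tilde A}
\newcommand{\tD}{\tilde D}
\newcommand{\tE}{\tilde E}
\begin{document}
\title[Enriques surfaces with finite automorphism group]{Enriques surfaces with finite automorphism group in characteristic 2 via reduction modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
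We give a short proof of the classification, due to Katsura, Kond\=o and Martin, of classical and supersingular Enriques surfaces with finite automorphism group. The eight dual graphs of $(-2)$-curves are obtained by linear algebra in $\Num(X)/2\Num(X)$, without the conductrix. Apart from the earlier family of type VII, all examples and their automorphism groups are obtained from one equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic 2. Complex Enriques surfaces with finite automorphism group were divided into seven types I, \dots, VII by Nikulin \cite{Ni} and Kond\=o \cite{Ko}, according to the dual graph of their $(-2)$-curves (smooth rational curves). Over $k$, an Enriques surface is singular, classical or supersingular (Bombieri and Mumford \cite{BM}). Martin \cite{Ma} treated the singular surfaces and all odd characteristics. Katsura and Kond\=o \cite{KK} found classical and supersingular surfaces of type VII. Katsura, Kond\=o and Martin \cite{KKM} then settled the classical and supersingular cases. Our purpose is to give a simpler proof of their result.

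The result involves the following eight graphs. A vertex of an extended Dynkin diagram is called simple if it has multiplicity 1 in the corresponding fiber.
\begin{itemize}
\item $\tE_8$, $\tD_8$, $\tD_4+\tD_4$, $\tE_7+\tA_1^{(2)}$. Take the extended Dynkin diagrams in the name, and add one vertex joined to one simple vertex of each.
\item $\tE_7+\tA_1^{(1)}$. Do the same, but join the new vertex to both vertices of $\tA_1$.
\item $\tE_6+\tA_2$, VIII. Start from a tree $\mathcal T$ with ten vertices. For $\tE_6+\tA_2$ it has a center and three arms of three vertices each. For VIII it has a center with three neighbors, each of which carries two leaves. For every leaf $l$, add a vertex $m_l$ joined to $l$ by a double edge. Join $m_l$ and $m_{l'}$ by a simple edge unless $l$ and $l'$ have the same neighbor in $\mathcal T$.
\item VII. This is the graph with twenty vertices of that name in \cite{Ko}, \cite{KK}.
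\end{itemize}
We write $\Aut_{nt}(X)$ and $\Aut_{ct}(X)$ for the groups of automorphisms acting trivially on $\Num(X)$ and on the N\'eron--Severi group. They coincide if $X$ is supersingular.

\begin{theorem}[\cite{KKM}]\label{mainS}
Let $X$ be a supersingular Enriques surface.

{\rm (A)} $\Aut(X)$ is finite exactly when the dual graph of all $(-2)$-curves on $X$ has one of the five types below.

{\rm (B)} Each type is realized by a family with the following groups and dimension.
\[
\begin{array}{l|c|c|c}
\text{\rm Type}&\Aut(X)&\Aut_{ct}(X)&\dim\\ \hline
\tE_8&\Z/11\Z&\Z/11\Z&0\\
\tE_7+\tA_1^{(1)}&\Z/2\Z\ \text{\rm or}\ \Z/14\Z&\{1\}\ \text{\rm or}\ \Z/7\Z&1\ \text{\rm or}\ 0\\
\tE_6+\tA_2&\Z/5\Z\times\Sym_3&\Z/5\Z&0\\
\tD_8&Q_8&Q_8&1\\
{\rm VII}&\Sym_5&\{1\}&0
\end{array}
\]
\end{theorem}

\begin{theorem}[\cite{KKM}]\label{mainC}
Let $X$ be a classical Enriques surface.

{\rm (A)} $\Aut(X)$ is finite exactly when the dual graph of all $(-2)$-curves on $X$ has one of the eight types below.

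{\rm (B)} Each type is realized by a family with the following groups and dimension.
\[
\begin{array}{l|c|c|c}
\text{\rm Type}&\Aut(X)&\Aut_{nt}(X)&\dim\\ \hline
\tE_8&\{1\}&\{1\}&1\\
\tE_7+\tA_1^{(1)}&\Z/2\Z&\{1\}&2\\
\tE_7+\tA_1^{(2)}&\Z/2\Z&\Z/2\Z&1\\
\tE_6+\tA_2&\Sym_3&\{1\}&1\\
\tD_8&\Z/2\Z&\Z/2\Z&2\\
\tD_4+\tD_4&(\Z/2\Z)^3&(\Z/2\Z)^2&2\\
{\rm VII}&\Sym_5&\{1\}&1\\
{\rm VIII}&\Sym_4&\{1\}&1
\end{array}
\]
\end{theorem}

The proof of (A) in \cite{KKM} rests on the tables of conductrices of Ekedahl and Shepherd-Barron \cite{ES}. It determines the singularities of the canonical cover for every special extremal fibration, and then builds up the graph in fifteen cases. For (B), eleven vector fields are resolved by explicit blow-ups. Katsura and Sch\"utt \cite{KS} later found normal forms for quasi-elliptic Enriques surfaces by a resolution algorithm, and used them to determine the moduli of each type. They take the list of graphs from \cite{KKM}. We know of no earlier proof of (A) that avoids the conductrix.

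Our proof runs as follows. Let $\Delta$ be the image in $\Num(X)/2\Num(X)$ of the root system generated by the $(-2)$-curves. In Section \ref{mod2} we show that $\Delta$ determines the dual graph and the reducible fibers of all genus one fibrations. In Section \ref{graphs} we show that finiteness of $\Aut(X)$ leaves at most eight possibilities for $\Delta$. Since the eight graphs occur, this proves (A). The examples come from free quotients of double covers of a ruled surface (Sections \ref{construction} and \ref{examples}). An Euler characteristic argument shows that the quotients have only rational double points, so no resolution has to be computed. Two comparisons of coefficients then lead to all the automorphism groups (Section \ref{automorphisms}). As in \cite{KKM}, the examples of type VII are quoted from \cite{KK}. We use no result of \cite{KKM}, \cite{KS} or \cite{ES}.

Several of the ideas come from earlier work. The use of Mordell--Weil groups is due to Dolgachev \cite{D}. The set $\Delta$ is a form of Nikulin's root invariant \cite{Ni}, and Brandhorst and Gonz\'alez-Alonso \cite{BG} read off fibers from it outside characteristic 2. Proposition \ref{saturation} is closely related to the theorem of Brandhorst, Martin and Schnieders \cite{BMS} that automorphisms and reflections in $(-2)$-curves generate a group containing the 2-congruence subgroup. The special role of $E_6$ for groups generated by transvections over $\F_2$ is known from Janssen \cite{J}; see also Seven \cite{Se}. Our equation is a variant of those of Queen \cite{Q}, Salomonsson \cite{Sa}, \cite{KKM} and \cite{KS}. Free quotients of $K3$-like surfaces by $\mu_2$ and $\alpha_2$ appear in \cite{BM} and in Liedtke \cite{Li}. From \cite{KKM} we borrow the substitution used in the supersingular case and the idea of finding automorphisms by comparing coefficients.

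\section{Preliminaries}

\subsection{Lattices}\label{lattices}
For an Enriques surface $X$ we put $L=\Num(X)\cong U\oplus E_8$. Root lattices are negative definite, and a root is a vector of square $-2$. The space $V=L/2L$ carries the quadratic form $q(x)=x^2/2 \bmod 2$, of Witt index 5. We call $x\in V$ \emph{isotropic} if $x\ne0$ and $q(x)=0$, and \emph{anisotropic} if $q(x)=1$. A subspace without isotropic vectors is called anisotropic; its dimension is at most 2.

We use Witt's extension theorem and the following standard facts (\cite{BP}, \cite{CDL}, \cite[Chapter 4]{CS}, \cite{Dy}).
\begin{itemize}
\item The map ${\rm O}(L)\to{\rm O}(V,q)$ is onto. Hence every isotropic vector of $V$ lifts to a primitive isotropic vector of $L$.
\item The orthogonal complement of a root in $L$ is isomorphic to $U\oplus E_7$. The covering radius of $E_7$ is $\sqrt{3/2}$.
\item The pairs $\pm\alpha$ of roots of $E_8$ correspond bijectively to the anisotropic vectors of $E_8/2E_8$. Two different pairs are orthogonal if and only if their classes are. A root subsystem of rank 8 is determined by its type up to the Weyl group $W(E_8)$.
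\item The space $E_6/2E_6$ is non-degenerate of Witt index 2, with orthogonal group $W(E_6)$.
\end{itemize}

\subsection{Genus one fibrations}
Let $W$ be the group generated by the reflections in the $(-2)$-curves of $X$. The nef cone is a fundamental chamber for $W$.

\begin{prop}[{\cite{BM}, \cite[Chapters 2 and 4]{CDL}}]\label{fibrations}
Let $X$ be an Enriques surface.
\begin{enumerate}
\item Up to $\pm W$, every primitive isotropic vector of $L$ is the class of a half-fiber $F$ of a genus one fibration $|2F|$.
\item A genus one fibration has two double fibers if $X$ is classical, and one otherwise. If $X$ is classical or supersingular, every half-fiber is smooth or of additive type.
\item The Jacobian fibration is a rational surface with the same types of fibers. Its Mordell--Weil group acts faithfully on $X$. This group is finite if and only if the root system $R$ of the reducible fibers has rank $8$, and its order is then $\sqrt{|\det R|}$.
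\end{enumerate}
\end{prop}

A fibration is called extremal if $R$ has rank 8. If $\Aut(X)$ is finite, every genus one fibration on $X$ is extremal.

\begin{prop}[Lang \cite{La}, Ito \cite{It}]\label{lists}
For an extremal rational elliptic surface over $k$, the root system $R$ is one of
\begin{equation}\label{ell}
\begin{gathered}
E_8,\quad E_7+A_1,\quad E_6+A_2,\quad D_8,\quad D_5+A_3,\\
A_8,\quad A_7+A_1,\quad A_5+A_2+A_1,\quad 2A_4,\quad 4A_2.
\end{gathered}
\end{equation}
For a rational quasi-elliptic surface it is one of
\begin{equation}\label{qell}
E_8,\quad E_7+A_1,\quad D_8,\quad D_6+2A_1,\quad 2D_4,\quad D_4+4A_1,\quad 8A_1.
\end{equation}
The first five cases of \eqref{qell} are given by the following equations.
\[
\begin{array}{ll}
y^2=x^3+t&\II^*\text{ at }\infty\\
y^2=x^3+tx&\III^*\text{ at }\infty,\ \III\text{ at }0\\
y^2=x^3+t^2x+t&\I_4^*\text{ at }\infty\\
y^2=x^3+t(t+1)^2x&\I_2^*\text{ at }1,\ \III\text{ at }0,\infty\\
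y^2=x^3+at^2x+t^3\quad(a\in k)&\I_0^*\text{ at }0,\infty
\end{array}
\]
\end{prop}

The curve of cusps $N$ of a quasi-elliptic fibration $|2F|$ has degree 2 over the base, so $N\cdot F=1$. Every fiber is singular where it meets $N$. Hence $N$ is smooth, and it is a $(-2)$-curve.

\subsection{Vinberg's criterion}
A parabolic subdiagram is an induced subgraph whose components are extended Dynkin diagrams. Its rank is the number of vertices minus the number of components.

\begin{prop}[{Vinberg \cite{V}, Namikawa \cite[Proposition 6.9]{Na}; see \cite[\S2]{KK}}]\label{vinberg}
Suppose that finitely many $(-2)$-curves span $L\otimes{\bf Q}$, and that their dual graph is connected, has at most double edges and has a parabolic subdiagram. If every connected parabolic subdiagram is a component of one of rank $8$, then $X$ has no other $(-2)$-curves and $\Aut(X)$ is finite.
\end{prop}

All eight graphs satisfy these hypotheses. For VII see \cite{Ko}. In the other graphs the maximal parabolic subdiagrams are the following.
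\[
\begin{array}{l|l}
\tE_8&\tE_8\\
\tE_7+\tA_1^{(1)},\ \tE_7+\tA_1^{(2)}&\tE_7+\tA_1\text{ (once)},\ \tE_8\\
\tD_8&\tD_8\text{ (once)},\ \tE_8\\
\tD_4+\tD_4&\tD_4+\tD_4\text{ (once)},\ \tD_8\\
\tE_6+\tA_2&\tE_6+\tA_2,\ \tE_7+\tA_1\\
{\rm VIII}&\tE_6+\tA_2,\ \tD_5+\tA_3,\ \tD_6+\tA_1+\tA_1
\end{array}
\]

\section{$(-2)$-curves modulo 2}\label{mod2}

Let $\Phi\subset L$ be the union of the $W$-orbits of the $(-2)$-curves, and let $\Delta$ be its image in $V$. Since $\Phi$ is stable under the reflections in its elements,
\begin{equation}\label{closed}
a,b\in\Delta,\quad a\cdot b=1\quad\Longrightarrow\quad a+b\in\Delta .
\end{equation}

\begin{lemma}\label{vertical}
Let $F$ be a half-fiber. Then $\Phi\cap F^\perp$ consists of the roots that are integral combinations of the components of a single reducible fiber of $|2F|$. For such a root $r$ we have $r+2\Z F\subset\Phi$, and $r+F\in\Phi$ if and only if that fiber is double.
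\end{lemma}

\begin{proof}
The negative of the intersection matrix of the $(-2)$-curves is a symmetric generalized Cartan matrix, and $\Phi$ is the image of its set of real roots. A real root is, up to sign, a non-negative combination of simple roots with connected support \cite[Chapters 1 and 5]{Kac}. If it is orthogonal to $F$, its support therefore lies in one fiber. Conversely, every vector of square $-2$ in the lattice of an extended Dynkin diagram is a real root. The radical of this lattice is generated by $F$ for a double fiber and by $2F$ for a simple fiber. Finally, $r+F$ cannot belong to another fiber, because $r\cdot(r+F)\ne0$.
\end{proof}

\begin{prop}\label{saturation}
A root of $L$ lies in $\Phi$ if and only if its class lies in $\Delta$. Consequently, the pair $(V,\Delta)$ determines the dual graph of all $(-2)$-curves.
\end{prop}

\begin{proof}
By Lemma \ref{vertical} and Proposition \ref{fibrations} (1),
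\begin{equation}\label{move}
r\in\Phi,\quad f\in L,\quad f^2=f\cdot r=0\quad\Longrightarrow\quad r+2f\in\Phi .
\end{equation}
Let $r'$ be a root whose class lies in $\Delta$. Choose $r\in\Phi$ congruent to $r'$ with $|r\cdot r'|$ minimal and $r\cdot r'\ge0$. Writing $r'=r+2u$, we find $r\cdot r'=-2-2u^2$. So $r\cdot r'=2n$ with $n$ odd. The vector $h=(r'+nr)/2$ lies in $L$ and satisfies
\[
h\cdot r=0,\qquad 2h^2=n^2-1 .
\]
If $n=1$, then $r'=-r+2h\in\Phi$ by \eqref{move}.

Suppose $n>1$. Consider the decompositions $r^\perp=(\Z f+\Z g)\oplus E_7$ with $f^2=g^2=0$, $f\cdot g=1$ and $f\cdot h>0$. Choose one for which $a=f\cdot h$ is minimal, and write $h=bf+ag+x$ with $x\in E_7$. Choose $y\in E_7$ with $-(x/a-y)^2\le3/2$. The vector $g'=g+y-\frac12y^2f$ is isotropic, $f\cdot g'=1$, and
\[
2a\,(g'\cdot h)=h^2-(x-ay)^2>0 .
\]
The pair $(g',f)$ gives another such decomposition, so $g'\cdot h\ge a$. Hence $2a^2\le h^2+\frac32a^2$, that is, $a^2\le n^2-1$. Now $r-2f\in\Phi$ by \eqref{move}, and $|(r-2f)\cdot r'|=|2n-4a|<2n$. This contradicts the choice of $r$.

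For the last assertion, lift an isometry $(V,\Delta)\cong(V',\Delta')$ to an isometry $L\cong L'$. By what we have proved, it maps $\Phi$ onto $\Phi'$. After composing with an element of $\pm W$, it maps the nef chamber to the nef chamber. It then matches the simple roots of these chambers, which are the $(-2)$-curves.
\end{proof}

We regard a set of anisotropic vectors as a graph, in which $a$ and $b$ are joined if $a\cdot b=1$. A \emph{diagram} in it is an induced subgraph.

Let $z\in V$ be isotropic. Then $z^\perp/\langle z\rangle\cong E_8/2E_8$, so the image of $\Delta\cap z^\perp$ defines a root system $R_z\subset E_8$. Every connected component of $\Delta\cap z^\perp$ maps onto an irreducible component of $R_z$, and every Dynkin diagram in $R_z$ lifts to a diagram in $\Delta$. We call a component of $R_z$ \emph{doubled} if one of its roots has both of its lifts $a$, $a+z$ in $\Delta$.

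\begin{prop}\label{conditions}
The whole preimage of a doubled component lies in $\Delta$. If $X$ is classical or supersingular and $\Aut(X)$ is finite, the following hold for every isotropic $z\in V$.
\begin{itemize}
\item[(a)] $R_z$ occurs in \eqref{ell} or \eqref{qell}. In particular, it has rank $8$.
\item[(b)] At most two components of $R_z$ are doubled, and none of these is $A_n$ with $n\ge3$.
\item[(c)] If $\Delta\subset z^\perp$, then $R_z$ occurs in \eqref{ell}.
\end{itemize}
\end{prop}

\begin{proof}
As $W$ preserves $\Delta$, we may assume that $z$ is the class of a half-fiber $F$. Every anisotropic vector of $z^\perp$ lifts to a root of $F^\perp\cong\Z F\oplus E_8$. By Proposition \ref{saturation}, $\Delta\cap z^\perp$ is therefore the image of $\Phi\cap F^\perp$. By the same proposition and Lemma \ref{vertical}, $R_z$ is the root system of the fibration $|2F|$, and a root has both lifts in $\Delta$ exactly when its fiber is double. This gives the first assertion. Propositions \ref{fibrations} and \ref{lists} give (a) and (b). If the fibration is quasi-elliptic, its curve of cusps gives an element of $\Delta$ outside $z^\perp$. This proves (c).
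\end{proof}

\section{Possible dual graphs}\label{graphs}

\begin{theorem}\label{eight}
Up to ${\rm O}(V,q)$, at most eight sets $\Delta$ arise from classical or supersingular Enriques surfaces with finite automorphism group. Hence these surfaces have at most eight different dual graphs.
\end{theorem}

Lemmas \ref{caseE}, \ref{caseD} and \ref{caseA} below give at most $6+1+1$ sets. The second assertion then follows from Proposition \ref{saturation}. We use only \eqref{closed} and Proposition \ref{conditions}, to which the letters (a), (b), (c) refer.

\begin{lemma}\label{star}
Suppose that a connected component $\Sigma$ of $\Delta$ contains a diagram $D_4$. Then some $R_z$ has a doubled component of type $D$ or $E$, and $\Sigma$ lies in no subspace isometric to $E_8/2E_8$.
\end{lemma}

\begin{proof}
Let $b$ be the center and $a_1,a_2,a_3$ the ends of the diagram. The vector $z=a_1+a_2$ is isotropic, and $a_1,b,a_3$ give a diagram $A_3$ in a doubled component of $R_z$. By (b) this component has type $D$ or $E$, so it contains $D_4$. Its preimage is connected and thus lies in $\Sigma$. Taking both lifts of the three ends of $D_4$, we find a star with six rays in $\Sigma$. Such a star in $E_8/2E_8$ would lift to a star of roots in $E_8$. This is impossible because $E_8$ is definite.
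\end{proof}

\begin{lemma}\label{caseE}
There are at most six possibilities for $\Delta$ if it contains a diagram $E_6$.
\end{lemma}

\begin{proof}
The diagram spans a subspace $E\cong E_6/2E_6$. We have $V=E\oplus E^\perp$, where $E^\perp$ has dimension 4 and Witt index 1. Put
\[
T=\{t\in E^\perp : e+t\in\Delta\text{ for some }e\in E\setminus\{0\}\}.
\]
The group $W(E_6)={\rm O}(E)$ preserves $\Delta$ and fixes $E^\perp$. So for $t\in T$, every anisotropic vector $e+t$ with $e\in E\setminus\{0\}$ lies in $\Delta$.

The set $T$ is a subspace. Indeed, every quadratic plane embeds in $E$. So for $t_1,t_2\in T$ there are independent $e_1,e_2\in E$ with $q(e_i+t_i)=1$ and $(e_1+t_1)\cdot(e_2+t_2)=1$, and \eqref{closed} gives $t_1+t_2\in T$.

Put $K=(E\oplus T)^\perp$, and let $b\in E^\perp\setminus K$ be anisotropic. Choose $t\in T$ with $b\cdot t=1$, and $e\ne0$ with $e+t\in\Delta$. By \eqref{closed}, $b\in\Delta$ if and only if $e+t+b\in\Delta$, that is, if and only if $b\in T$. We have shown that
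\begin{equation}\label{shape}
\Delta=\{a\in K^\perp\setminus K: q(a)=1\}\ \cup\ (\Delta\cap K).
\end{equation}
The two sets on the right are orthogonal, so the component containing $E_6$ lies in $K^\perp$. By Lemma \ref{star}, $K$ contains no hyperbolic plane. Since $E^\perp$ has Witt index 1, either $K$ is anisotropic, or $K=\langle z\rangle\perp K_1$ with $z$ isotropic and $K_1$ anisotropic. By Witt's theorem, $K$ is determined up to ${\rm O}(V,q)$ by its isometry type. It remains to find $\Delta\cap K$.

If $\dim K\le1$, there are four possibilities: $K=0$, or $K=\langle z\rangle$, or $K=\langle v\rangle$ with $q(v)=1$ and $v$ in $\Delta$ or not.

Suppose $\dim K\ge2$. We claim that every anisotropic $v\in K$ lies in $\Delta$. If $K$ is an anisotropic plane, then $T$ is a hyperbolic plane. For isotropic $z'\in T$, the system $R_{z'}$ is the sum of $E_6$ and the system given by $\Delta\cap K$, and the claim follows from (a). If $K=\langle z\rangle\perp K_1$, choose $K_1$ to contain $v$, and choose an isotropic $z'\in K_1^\perp$ with $z\cdot z'=1$. Then $\Delta\cap z'^\perp$ lies in $\langle z,z'\rangle^\perp\cong E_8/2E_8$. By \eqref{shape}, $R_{z'}$ is the sum of $E_{8-\dim K_1}$ and the system given by $\Delta\cap K_1$. Again the claim follows from (a).

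This leaves one set $\Delta$ for each of three types of $K$. The type $K=\langle z\rangle\perp\langle v\rangle$ does not occur. For in that case $\Delta$ consists of all anisotropic vectors of $K^\perp$, so all components of $R_{z'}$ are doubled when $z'\in E$ is isotropic. The vectors $v$ and $v+z$ give two components $A_1$, and there is a third component by (a). This contradicts (b).
\end{proof}

\begin{lemma}\label{caseD}
There is at most one possibility for $\Delta$ if it contains a diagram $D_4$ but no diagram $E_6$.
\end{lemma}

\begin{proof}
By Lemma \ref{star}, some $R_z$ has a doubled component $D_m$ with $m\ge4$. Choose $z$ so that $m$ is maximal.

We first show that $\Delta\subset z^\perp$. Suppose $a\in\Delta$ and $a\cdot z=1$. Each simple root of $D_m$ has two lifts in $\Delta$, exactly one of which is joined to $a$. So we can lift the Dynkin diagram in such a way that $a$ is attached to any one prescribed vertex. If $m\ge5$, this produces a diagram $E_6$. If $m=4$, let $d_0$ be the center and $d_1,d_2,d_3$ the ends, with $a$ attached to $d_1$. The vector $z'=d_1+d_2+z$ is isotropic and orthogonal to $a,d_0,\dots,d_3$. These five vectors give a diagram $D_5$ in $R_{z'}$. Its component is doubled, because $d_3+z'$ is a lift of the highest root of $D_4$ and so lies in $\Delta$. This contradicts the choice of $m$.

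By (c), $R_z$ is now $D_8$ or $D_5+A_3$. In the first case $\Delta$ is the whole preimage of $D_8$ in $z^\perp$, which is unique up to ${\rm O}(V,q)$.

In the second case write $z^\perp=\langle z\rangle\oplus E_8/2E_8$. We may assume that $R_z$ consists of the roots $\pm\varepsilon_i\pm\varepsilon_j$ with $i<j\le5$ or $6\le i<j\le8$. Let $e_{ij}$ be the class of $\varepsilon_i-\varepsilon_j$, and let $H$ be the plane spanned by $z$ and the common class of the vectors $2\varepsilon_i$. Then $\Delta$ has two components. One is the union of the cosets $e_{ij}+H$ with $i<j\le5$. The other lies over $A_3$ and has six elements, by (b). Take $z'=e_{12}+e_{34}$. It is orthogonal to the second component. The first component meets $z'^\perp$ in the cosets with $i<j\le4$, a connected set of 24 vectors that is stable under adding $z'$. Thus $R_{z'}$ has two components, one with 12 positive roots and one with at most 6. Its rank is at most $4+3$, contrary to (a).
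\end{proof}

\begin{lemma}\label{caseA}
There is at most one possibility for $\Delta$ if it contains no diagram $D_4$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\Delta$, and let $a_1,\dots,a_n$ be a diagram $A_n$ in $\Sigma$ with $n$ maximal. For subsets $I\subset\{0,\dots,n\}$ of even size, define $e_I\in V$ additively by $e_{\{i-1,i\}}=a_i$. Modulo 2 we have $q(e_I)=|I|/2$ and $e_I\cdot e_J=|I\cap J|$. The reflections in the $a_i$ act as the permutations of the indices. Hence the vectors $e_{ij}$ lie in $\Sigma$, and they are distinct because the $a_i$ are.

They exhaust $\Sigma$. Otherwise some other $b\in\Sigma$ is joined to one of them. The linear form $I\mapsto b\cdot e_I$ equals $|I\cap J|$ for a subset $J$ of size $p$ with $1\le p\le(n+1)/2$. After permuting the indices, $J=\{0,\dots,p-1\}$, so $b$ is joined to $a_p$ and to no other $a_i$. This gives a diagram $A_{n+1}$ if $p=1$ and a diagram $D_4$ if $p\ge2$. Both are excluded.

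Suppose that $n\le2$ for every component. By (a), every $R_z$ is $4A_2$ or $8A_1$. If all components are points, the sum $z$ of two of them is isotropic and orthogonal to $\Delta$, and $R_z=8A_1$ contradicts (c). So some component $\Sigma$ has $n=2$. For isotropic $z\in\Sigma^\perp$ we get $R_z=4A_2$, so there is a second such component $\Sigma'$. The space $\Sigma^\perp$ is spanned by its isotropic vectors, so one of them, $z'$, is not orthogonal to $\Sigma'$. Then $R_{z'}$ has components $A_2$ and $A_1$, a contradiction.

So some component $\Sigma$ has $n\ge3$. Suppose that $\Sigma^\perp$ contains an isotropic vector $u\ne e_{0123}$, and put $z=e_{0123}+u$. The six vectors $e_{ij}$ with $i,j\le3$ form a component of $\Delta\cap z^\perp$ and remain distinct modulo $z$. Hence $R_z$ has a component $A_3$. By (a), $R_z=D_5+A_3$, so $\Delta$ contains $D_4$. Therefore no such $u$ exists.

This excludes $n=3$, where $\dim\Sigma^\perp\ge7$. For $n\ge4$ we have $e_{0123}\notin\Sigma^\perp$, so $\Sigma^\perp$ is anisotropic and $n\ge8$. Since $A_8$ has index 3 in $E_8$, the span of $a_1,\dots,a_8$ is isometric to $E_8/2E_8$. Its orthogonal complement is a hyperbolic plane. This plane has isotropic vectors, so $n\ge9$. It has only one anisotropic vector $v$, and it contains the distinct anisotropic vectors $e_{\{0,\dots,8,j\}}$ for $9\le j\le n$. So $n=9$ and $\Sigma^\perp=\langle v\rangle$. It follows that $\Delta\subset\Sigma\cup\{v\}$.

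For $z=e_{0123}$, the component $\Sigma$ contributes only $A_2+A_5$ to $R_z$. By (a), $\Delta=\Sigma\cup\{v\}$. This set is unique up to ${\rm O}(V,q)$ by Witt's theorem.
\end{proof}

\section{Construction by vector fields}\label{construction}

Put $h=t+t^{-1}$ in the \emph{classical case} and $h=t^3$ in the \emph{supersingular case}. Let $A,B,C\in k[t]$ have degree at most 1, with $(A,C)\ne(0,0)$. In the classical case assume also that $B(0)\ne1$. We consider the surface
\begin{equation}\label{eq}
y^2+Ay=tw^2+Bw+Cx,\qquad\text{where } w=x^2+h .
\end{equation}

\begin{prop}\label{enriques}
The surface \eqref{eq} has a normal projective model $Y$ with only rational double points. Its minimal resolution $X$ is a classical, respectively supersingular, Enriques surface. The function $t$ defines a quasi-elliptic fibration $f$ on $X$, with half-fibers $F_0$ and $F_\infty$, respectively $F_\infty$, over the indicated points. The curve of cusps $N$ is given by $x=\infty$, and $Y$ is smooth along $N$. The Jacobian of $f$ is
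\begin{equation}\label{jac}
y_1^2=x_1^3+(A^2t+B^2)x_1+C^2t .
\end{equation}
\end{prop}

\begin{proof}
\emph{The cover.} Put $t=s^2$. In the classical case, the substitution $u=sx$, $v=sy$ turns \eqref{eq} into
\[
v^2+sAv=(u^2+s^4+1)^2+B(u^2+s^4+1)+sCu ,
\]
and we set $D=s\partial_s+u\partial_u+v\partial_v$. In the supersingular case, the substitution $u=x+s^3$, $v=y+su^2$ turns it into
\[
v^2+A(v+su^2)=Bu^2+C(u+s^3),
\]
and we set $D=\partial_s+s^2\partial_u+u^2\partial_v$. The vector field $D$ kills $t,x,y$ and satisfies $D^2=D$, respectively $D^2=0$.

Give $s,u,v$ the weights $1,2,4$. Both equations have degree 8. Each therefore defines a double cover $Z$ of the Hirzebruch surface $\Sigma_2$, inside the total space of $\omega_{\Sigma_2}^{-1}$. Thus $\omega_Z\cong\calO_Z$ and $\chi(\calO_Z)=2$. The four charts of the total space are related by
\[
(s,u,v)\mapsto(1/s,\,u/s^2,\,v/s^4)\qquad\text{and}\qquad(s,u,v)\mapsto(s,\,1/u,\,v/u^2).
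\]
In the classical case $D$ has the same form in every chart. It vanishes only at the four origins, and these are not on $Z$; here we use $B(0)\ne1$. In the supersingular case $D$ is regular in every chart. It has no zeros, since $Ds=D(u/s^2)=D(v/u^2)=1$.

So $D$ defines a free action of $\mu_2$, respectively $\alpha_2$, on $Z$. Let $\pi:Z\to Y$ be the quotient. It is a torsor, so $Y$ is Gorenstein, and the line bundle $\mathcal L=\pi_*\calO_Z/\calO_Y$ has trivial square. From $\omega_Z=\pi^*(\omega_Y\otimes\mathcal L^{-1})$ and $\chi(\calO_Z)=\chi(\calO_Y)+\chi(\mathcal L)$ we obtain
\[
K_Y\equiv0,\qquad\chi(\calO_Y)=1 .
\]

\emph{Normality.} The Cartier divisors $u=\infty$, $s=\infty$ and, in the classical case, $s=0$ on $Z$ are stable under $D$. They descend to Cartier divisors $N$, $F_\infty$ and $F_0$ on $Y$. Over each of them the equation of $Z$ becomes a square, so the divisor on $Z$ is a doubled copy of $\PP^1$. The field $D$ is not tangent to this $\PP^1$, since every vector field on $\PP^1$ has a zero. At its generic point the doubled curve thus has no proper non-empty $D$-stable subscheme. Hence $N$ and the $F_i$ are generically reduced, and $Y$ is regular at their generic points. The fiber of $t$ over $i$ is $2F_i$. On $Z$ we compute $N\cdot F_i=1$, so $Y$ is also smooth at $N\cap F_i$.

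Away from the $F_i$, the surface $Z$ is the base change by $t=s^2$ of \eqref{eq}, completed by the chart $(t,1/x,y/x^2)$. So this completion is $Y\setminus\bigcup F_i$. In the chart \eqref{eq}, the partial derivatives in $x$ and $y$ are $C$ and $A$. Singular points therefore occur only in fibers with $A=C=0$. Along $N$ in the other chart, the partial derivative in $t$ is 1 and the other two vanish. Thus $Y$ is smooth along $N$, while the fibers are singular there. Every component of a fiber meets $N$, so $Y$ has only finitely many singular points. Being Gorenstein, $Y$ is normal. The fibers have arithmetic genus 1, so $t$ is a quasi-elliptic fibration with curve of cusps $N$.

\emph{Rational double points.} Suppose that some singular point of $Y$ is not a rational double point. Then $\chi(\calO_X)<1$, and $-K_X$ is numerically equivalent to a non-zero effective divisor. So $X$ is birationally ruled and maps onto a curve of positive genus. This map contracts the general fibers of $t$ and the curve $N$, all of which are rational. It is therefore constant, which is absurd.

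Hence $K_X\equiv0$ and $\chi(\calO_X)=1$, so $X$ is an Enriques surface. In the first case it is classical, because $f$ has two double fibers. In the second case $Z$ induces an $\alpha_2$-torsor over $X$, which is non-trivial because $t$ is not a square. So Frobenius has a kernel on $H^1(X,\calO_X)$, and $X$ is supersingular.

\emph{The Jacobian.} Over $k(t)$, the curve \eqref{eq} is a torsor under the group $y^2+Ay=tx^4+Bx^2+Cx$, which is therefore its Jacobian (see \cite{Q}). The birational substitution $x_1=(Ay+Bx^2+Cx)/x^2$, $y_1=Ax_1/x+Cy/x^2$ gives \eqref{jac}.
\end{proof}

\section{The examples and their dual graphs}\label{examples}

\subsection{Type VII}

\begin{theorem}[Katsura and Kond\=o \cite{KK}]\label{VII}
There is a non-isotrivial one-dimensional family of Enriques surfaces with dual graph {\rm VII} and automorphism group $\Sym_5$. One member is supersingular and the others are classical. Each member has an elliptic fibration with two fibers of type $\I_5$.
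\end{theorem}

A translation of order 5 of this fibration rotates the fibers $\I_5$. Every non-trivial normal subgroup of $\Sym_5$ contains all elements of order 5. Hence $\Aut_{nt}(X)=\{1\}$ for these surfaces.

\subsection{The other types}
We apply Proposition \ref{enriques} to the data in Table \ref{tab}. A prefix 2 marks a double fiber.

\begin{table}[htb]
\[
\begin{array}{l|ccc|l|l}
\text{Type}&A&B&C&\text{Conditions}&\text{Reducible fibers}\\ \hline
\multicolumn{6}{c}{\text{classical}}\\ \hline
\tE_8&0&0&c&c\ne0&2\II^*\\
\tE_7+\tA_1^{(1)}&a&0&c&ac\ne0&2\III^*,\ \III\\
\tE_7+\tA_1^{(2)}&a&0&0&a\ne0&2\III^*,\ 2\III\\
\tD_8&0&bt&c&bc\ne0&2\I_4^*\\
\tD_4+\tD_4&0&bt&ct&c\ne0&2\I_0^*,\ 2\I_0^*\\
\tE_6+\tA_2&a(t+1)&a(t+1)&0&a\ne0,1&\III^*,\ 2\III\\
{\rm VIII}&a(t+1)&0&0&a\ne0&\I_2^*,\ 2\III,\ 2\III\\ \hline
\multicolumn{6}{c}{\text{supersingular}}\\ \hline
\tE_8&0&0&1&&2\II^*\\
\tE_7+\tA_1^{(1)}&1&0&c&&2\III^*,\ \III\\
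\tD_8&0&t&c&c\ne0&2\I_4^*\\
\tE_6+\tA_2&t&0&0&&\III^*,\ 2\III
\end{array}
\]
\caption{}\label{tab}
\end{table}

The last column follows from Proposition \ref{lists}. Indeed, \eqref{jac} is one of the equations listed there, up to scaling and a change of coordinate on the base. For $(A,B,C)=(a,0,c)$ one first translates $x_1$ by $c^2/a^2$ and absorbs the squares into $y_1$; the fiber $\III$ then lies over $t=c^4/a^6$.

Let $M$ be the group of pairs $(\xi,Q)$, with $\xi\in k$ and $Q\in k[t]$ of degree at most 1, such that
\begin{equation}\label{M}
Q^2+AQ+t\xi^4+B\xi^2+C\xi=0 .
\end{equation}
It acts on $X$ by $(x,y)\mapsto(x+\xi,y+Q)$. The three coefficients of \eqref{M} give the following solutions.
\[
\begin{array}{l|l|c}
\text{Type}&\text{Elements of }M&|M|\\ \hline
\tE_8&\xi=Q=0&1\\
\tD_8&\xi^4=B(1)\xi^2,\quad Q^2=c\xi&2\\
\tD_4+\tD_4&\xi^4+b\xi^2+c\xi=0,\quad Q=0&4\\
{\rm VIII}&Q\in\{0,a,at,a(t+1)\},\quad\xi^4=aQ(1)&4\\
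\text{all others}&\xi=0,\quad Q\in\{0,A\}&2
\end{array}
\]

\begin{theorem}\label{exist}
Every surface in Table {\rm\ref{tab}} has finite automorphism group, and its dual graph is of the type indicated.
\end{theorem}

\begin{proof}
By Proposition \ref{vinberg} it is enough to find the curves of the graph. The curve $N$ meets each half-fiber once, in a simple component. Together with the fiber components it gives the graphs $\tE_8$, $\tE_7+\tA_1^{(2)}$, $\tD_8$ and $\tD_4+\tD_4$. In type $\tE_7+\tA_1^{(1)}$, the surface $Y$ is smooth along the simple fiber $\III$. The two components of this fiber are the two sheets over the $x$-line. So both meet $N$, and $M$ exchanges them.

It remains to treat $\tE_6+\tA_2$ and VIII. Let $G$ be the simple fiber $\III^*$ or $\I_2^*$. It lies over $t_0=1$ in the classical case and over $t_0=0$ in the supersingular case. On $Y$ this fiber is twice an irreducible curve $\Theta$, which meets $N$. The partial derivative in $t$ shows that the singular points of $Y$ on $\Theta$ are given by $w=0$ in type $\tE_6+\tA_2$ and by $w\in\{0,a\}$ in type VIII. So removing $\Theta$ from the diagram of $G$ leaves one, respectively two, connected pieces. Since $\Theta$ has multiplicity 2, it is the short arm of $\tE_7$, respectively the center of $\tD_6$. The components of $G$, the curve $N$ and the components of the double fibers $\III$ that meet $N$ thus form the tree $\mathcal T$. They are a basis of $L\otimes{\bf Q}$.

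Let $l$ be a leaf of $\mathcal T$ with neighbor $n$. Removing $n$ and the leaves attached to it leaves a diagram $\tE_7$ or $\tD_6$. Let $F_l\in L\otimes{\bf Q}$ be half of its fiber class, and put $m_l=F_l-l$. Then $F_l\cdot n=1$ and $m_l\cdot l=2$, and all other products of $F_l$ and $m_l$ with vertices of $\mathcal T$ vanish. We have $F_l^2=0$ and $m_l^2=-2$. For $l'\neq l$, the product $m_l\cdot m_{l'}=F_l\cdot F_{l'}$ is 0 if $l'$ is attached to $n$ and 1 otherwise. So we must show that each $m_l$ is the class of a curve. If $n=N$, it is the second component of a double fiber $\III$.

Consider the curve $w=y=0$ on $Y$, and let $\Gamma$ be its strict transform on $X$. It is purely inseparable of degree 2 over the base. It is disjoint from $N$, because on $Z$ it lies over the section $u=s^2+1$, respectively $u=0$. It meets each half-fiber with multiplicity 1 and so is smooth there. Elsewhere the plane curve $x^2=h(t)$ has a single singular point, an ordinary cusp at $(t,x)=(t_0,0)$. This point is a rational double point of $Y$, and $X\to Y$ factors through its blow-up, which resolves the cusp. Hence $\Gamma$ is a $(-2)$-curve.

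The curve $\Gamma$ meets $G$ in a single point, which lies on an exceptional curve, and $\Gamma\cdot G=2$. So $\Gamma$ meets just one component of $G$. This is either a leaf $l$, met twice, or the neighbor of a leaf $l$, met once. Let $l_1,\dots,l_j$ be those leaves attached to $N$ that meet $\Gamma$. Then $\Gamma\cdot l_i=1$ and $\Gamma\cdot m_{l_i}=0$. Comparing products with $\mathcal T$, we find
\[
\Gamma-\tfrac12(m_{l_1}+\dots+m_{l_j})=m_l\ \text{ or }\ F_l .
\]
The left side has square $-2-j/2$. Therefore $j=0$ and $\Gamma=m_l$.

The translates of $\Gamma$ under $M$ are the distinct curves $w=\xi^2$, $y=Q$. The group $M$ preserves $\mathcal T$ and $G$, and its order equals the number of leaves of $\mathcal T$ in $G$. So $M$ permutes these leaves simply transitively, and every $m_l$ is the class of a curve.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{mainS} (A)} and {\rm\ref{mainC} (A)}]
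A surface with one of the eight graphs has finite automorphism group by Proposition \ref{vinberg}. The eight graphs are pairwise non-isomorphic, and all occur on classical surfaces by Theorems \ref{VII} and \ref{exist}. By Theorem \ref{eight}, no other graph occurs on a classical or supersingular surface with finite automorphism group.

Each of the graphs $\tE_7+\tA_1^{(2)}$, $\tD_4+\tD_4$ and VIII has a parabolic subdiagram with two components whose fiber classes meet some vertex with multiplicity 1. These are two half-fibers of one fibration. By Proposition \ref{fibrations} (2), these three graphs do not occur on supersingular surfaces.
\end{proof}

\section{Automorphisms of the examples}\label{automorphisms}

Let $X$ and $X'$ belong to the same row of Table \ref{tab}. Write their equations \eqref{eq} as $\mathcal F=0$ and $\mathcal F'=0$. We first describe the isomorphisms $X\to X'$ that respect the fibrations. They preserve the curves of cusps and the sets of half-fibers. We denote by $t',x',y',w'$ the pull-backs to $X$ of the functions on $X'$. Recall that $h^0(H)=H^2/2+1$ for a nef and big divisor $H$ on an Enriques surface \cite[\S2.1]{CDL}.

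\subsection{Classical case}

\begin{lemma}\label{isoC}
Suppose that an isomorphism $X\to X'$ respects the fibrations and each of $F_0$, $F_\infty$. Then $(A,B,C)=(A',B',C')$, and the isomorphism belongs to $M$.
\end{lemma}

\begin{proof}
The pole orders of $x=u/s$ and $y=v/s$ are visible on $Z$. Counting dimensions, we obtain
\[
H^0(N+F_0+F_\infty)=\langle1,x\rangle,\qquad H^0(2N+F_0+3F_\infty)=\langle1,t,x,tx,y\rangle .
\]
So $t'=\lambda t$, $x'=\alpha x+\xi$ and $y'=\eta y+Px+Q$, where the Greek letters are constants and $P,Q\in k[t]$ have degree at most 1. We have the identity $\mathcal F'(t',x',y')=\eta^2\mathcal F$, where
\[
\mathcal F=y^2+Ay+tx^4+Bx^2+Cx+t^3+Bt+(1+B)t^{-1}.
\]
The monomials $t^3$ and $t^{-1}$ give $\eta^2=\lambda^3$ and $1+B'(0)=\lambda^4(1+B(0))$. In type $\tE_6+\tA_2$ we have $\lambda=1$, because the fibers $\III^*$ lie over 1. In the other types $B(0)=B'(0)=0$, so again $\lambda=1$. In all cases $\eta=1$ and $B(0)=B'(0)$.

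The coefficients of $x^4$, $y$ and $x^2$ now give $\alpha=1$, $A=A'$ and $P^2=B+B'$. Since $B+B'\in kt$, we get $P=0$ and $B=B'$. The coefficient of $x$ gives $C=C'$. The remaining terms give \eqref{M}.
\end{proof}

\subsection{Supersingular case}

\begin{lemma}\label{isoS}
Let $\lambda\in k^*$ and $\mu\in k$, and let $\bar A,\bar B,\bar C$ be $A',B',C'$ evaluated at $\lambda t+\mu$. An isomorphism $X\to X'$ with $t'=\lambda t+\mu$ exists if and only if
\begin{equation}\label{lm}
\bar A=\lambda^{7/2}A,\qquad \bar B+\mu^{1/2}\bar A+\mu^4=\lambda^4B,\qquad \bar C+\mu^2\bar A=\lambda^{11/2}C .
\end{equation}
It then satisfies $x'=\lambda^{3/2}x+\lambda\mu^{1/2}t+\xi$ for some $\xi\in k$. The automorphisms with $t'=t$ form the group $M$.
\end{lemma}

\begin{proof}
The functions $x=u+s^3$, $w=u^2$ and $y=v+su^2$ have poles of orders 3, 4 and 5 along $F_\infty\subset Y$. Hence
\[
H^0(N+3F_\infty)=\langle1,t,x\rangle,\qquad H^0(2N+5F_\infty)=\langle1,t,t^2,x,tx,w,y\rangle .
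\]
So $x'=\alpha x+\beta t+\xi$ and $y'=\eta y+\nu w+Px+Q$, with $\deg P\le1$ and $\deg Q\le2$. The function $w'=x'^2+t'^3$ also lies in the second space. This forces $\alpha^2=\lambda^3$, and then
\[
w'=\lambda^3w+\delta,\qquad\delta=(\beta^2+\lambda^2\mu)t^2+\lambda\mu^2t+\mu^3+\xi^2 .
\]
In the identity $\mathcal F'(t',x',y')=\eta^2\mathcal F$, replace $x^2$ by $w+t^3$ and compare the coefficients of $w^2$, $y$, $w$, $x$ and 1. The first gives $\eta^2=\lambda^7$ and $\nu^2=\lambda^6\mu$. The others give
\begin{gather}
\bar A=\eta A,\qquad P^2+\nu\bar A+\lambda^3\bar B=\lambda^7B,\qquad P\bar A+\alpha\bar C=\lambda^7C,\label{three}\\
P^2t^3+Q^2+\bar AQ+t'\delta^2+\bar B\delta+\bar C(\beta t+\xi)=0.\label{last}
\end{gather}
By the middle equation of \eqref{three}, $P$ is constant. The coefficients of $t^5$, $t^4$ and $t^3$ in \eqref{last} give in turn $\beta^2=\lambda^2\mu$, $\deg Q\le1$ and $P^2=\lambda^3\mu^4$. With these values, \eqref{three} becomes \eqref{lm}.

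What remains of \eqref{last} says that $Q^2+\bar AQ+t'\xi^4+\bar B\xi^2+\bar C\xi$ equals a given polynomial of degree at most 2. As a function of $(\xi,Q)$, this expression is an endomorphism of ${\bf G}_a^3$. Its kernel is isomorphic to the finite group $M$ of $X'$, so it is onto. Thus \eqref{last} can always be solved. A solution gives a birational map, which is an isomorphism because $X$ and $X'$ are minimal. For $(\lambda,\mu)=(1,0)$, equation \eqref{last} is \eqref{M}.
\end{proof}

For the four supersingular rows, \eqref{lm} reads as follows.
\begin{equation}\label{solutions}
\begin{array}{l|l}
\tE_8&\mu=0,\quad\lambda^{11}=1\\
\tE_7+\tA_1^{(1)}&\lambda\in\F_8^*,\quad\mu\in\F_8,\quad c'=\lambda^2c+\mu^2\\
\tD_8&\lambda\in\F_4^*,\quad\mu\in\F_4,\quad c'=\lambda^{11/2}c\\
\tE_6+\tA_2&\mu=0,\quad\lambda^5=1
\end{array}
\end{equation}

\subsection{The groups}

\begin{proof}[Proof of Theorems {\rm\ref{mainS} (B)} and {\rm\ref{mainC} (B)}]
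Type VII was treated in Section \ref{examples}. A surface in Table \ref{tab} has finitely many genus one fibrations, since each is extremal and hence visible in the graph. By Lemma \ref{isoC} and \eqref{solutions}, each isomorphism class therefore occurs for only finitely many parameter values. So each family has as many moduli as parameters, and these are the stated dimensions.

Let $\Aut_f$ be the stabilizer of $f$ in $\Aut(X)$. In the supersingular case it is an extension by $M$ of the group of solutions of \eqref{solutions} with $c'=c$. In types $\tD_4+\tD_4$ and VIII, the involution
\[
\iota:(t,x,y)\mapsto(1/t,\,x,\,y/t)
\]
exchanges the half-fibers, so $\Aut_f=\langle M,\iota\rangle$ has order 8. In the other classical types the two half-fibers have different Kodaira types, so $\Aut_f=M$.

Except in types $\tE_6+\tA_2$ and VIII, $f$ is the only fibration with its root system, so $\Aut(X)=\Aut_f$. In those two types there is a fibration with root system $E_6+A_2$, and its Mordell--Weil group gives an automorphism of order 3.

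An automorphism is numerically trivial if and only if it fixes every vertex of the graph. We also note:
\begin{itemize}
\item[$(*)$] No automorphism exchanges two disjoint $(-2)$-curves $l,l'$ and preserves all the others.
\end{itemize}
Indeed, it would act on $L$ as the reflection in $l-l'$. This vector is primitive of square $-4$, so the reflection does not preserve the unimodular lattice $L$.

\smallskip
\emph{Types $\tE_8$ and $\tE_7+\tA_1^{(2)}$.} The graphs have no symmetries, so $\Aut(X)=\Aut_{nt}(X)$. This group is $M$ in the classical case and $\Z/11\Z$ in the supersingular case.

\smallskip
\emph{Type $\tE_7+\tA_1^{(1)}$.} The graph has one non-trivial symmetry, and $M$ induces it. So $\Aut_{nt}(X)$ has index 2. In the classical case $\Aut(X)=M$. In the supersingular case we must solve $\mu^2=(\lambda+1)^2c$ with $\lambda\in\F_8^*$ and $\mu\in\F_8$. If $c\notin\F_8$, only $(1,0)$ is a solution, and $\Aut(X)=M$. If $c\in\F_8$, there are seven solutions. Then $\Aut(X)$ has order 14 and a normal subgroup of order 2, so it is cyclic.

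\smallskip
\emph{Type $\tD_8$.} By $(*)$, the only non-trivial symmetry of the graph is not induced, so $\Aut(X)=\Aut_{nt}(X)$. In the classical case this group is $M\cong\Z/2\Z$. In the supersingular case $\lambda=1$ and $\mu\in\F_4$, so the group has order 8. If $\mu\ne0$, Lemma \ref{isoS} shows that the square of the automorphism sends $x$ to $x+\mu^{3/2}=x+1$. There are thus six elements of order 4, and the group is $Q_8$.

\smallskip
\emph{Type $\tD_4+\tD_4$.} The involution $\iota$ commutes with $M$, so $\Aut(X)\cong(\Z/2\Z)^3$. It is not numerically trivial. For $M$ we argue as in \cite{KKM}. An involution in $M$ preserves the central component of each half-fiber and the simple component that meets $N$. It therefore preserves one of the other three simple components, and so has two fixed points on the central one. In characteristic 2 it must then fix the central component pointwise, and it preserves all components. Hence $\Aut_{nt}(X)=M\cong(\Z/2\Z)^2$.

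\smallskip
\emph{Type $\tE_6+\tA_2$.} The symmetry group of the graph is $\Sym_3$, and $M$ induces a transposition. The group $\Aut_f$ contains $\Aut_{nt}(X)$. It equals $M$ in the classical case and is cyclic of order 10 in the supersingular case. So $\Aut_{nt}(X)$ is trivial, respectively $\Z/5\Z$. The automorphism of order 3 shows that $\Aut(X)\to\Sym_3$ is onto. In the supersingular case a transposition centralizes $\Z/5\Z$, hence so does $\Sym_3$. The orders are coprime, so $\Aut(X)\cong\Z/5\Z\times\Sym_3$.

\smallskip
\emph{Type {\rm VIII}.} A numerically trivial automorphism lies in $M$ by Lemma \ref{isoC}, and $M$ acts faithfully on the leaves. So $\Aut_{nt}(X)=\{1\}$, and $\Aut(X)$ embeds in the symmetry group
\[
(\Z/2\Z)^3\rtimes\Sym_3\cong\Sym_4\times\Z/2\Z
\]
of the graph. Its order is divisible by 8 and by 3. By $(*)$ it does not contain the normal subgroup $(\Z/2\Z)^3$, so it has index 2. Of the three subgroups of index 2, one contains $(\Z/2\Z)^3$ and the other two are isomorphic to $\Sym_4$. Hence $\Aut(X)\cong\Sym_4$.
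\end{proof}

\end{document}
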